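# Homogenization and phase separation with fixed wells: a proof by two averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Cristoferi, Fonseca and Ganedi on compactness and Γ-convergence for the energies $\int_\Omega \varepsilon^{-1}W(x/\delta,u)+\varepsilon|\nabla u|^2$ when $\delta\ll\varepsilon$. The lower bound comes from averaging a pointwise inequality over translations. The upper bound comes from averaging an explicit family of competitors over a real parameter. We keep the original hypotheses on $W$ and do not use the Modica–Mortola theorem. We also determine exactly the bounded open sets on which the theorem holds.

## 1. Introduction

### The theorem

Let $N,M\ge1$, let $\Omega\subset\mathbb R^N$ be bounded and open, let $Q=(-\frac12,\frac12)^N$, and let $a\ne b$ be points of $\mathbb R^M$. The potential $W:\mathbb R^N\times\mathbb R^M\to[0,\infty)$ satisfies the hypotheses of [CFG]:

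- **(W1)** $W(y,z)$ is measurable and $Q$-periodic in $y$, and continuous in $z$ for a.e. $y$.
- **(W2)** $W(y,z)=0$ if and only if $z\in\{a,b\}$.
- **(W3)** There is $R>0$ such that $W(y,z)\ge |z|/R$ for a.e. $y$ and all $|z|\ge R$.
- **(W4)** $W$ is essentially bounded on $Q\times\{|z|\le r\}$ for every $r>0$.

Let $\varepsilon_n,\delta_n\to0$ be positive, with $\delta_n/\varepsilon_n\to0$. Define
$$
\mathcal E_n(u)=\int_\Omega\Big[\frac1{\varepsilon_n}W\Big(\frac x{\delta_n},u\Big)+\varepsilon_n|\nabla u|^2\Big]dx
\qquad\text{for }u\in H^1(\Omega;\mathbb R^M),
$$
and $\mathcal E_n=+\infty$ elsewhere in $L^1(\Omega;\mathbb R^M)$. Put
$$
V(z)=\int_QW(y,z)\,dy,\qquad \sigma=\inf_\gamma\int2\sqrt{V(\gamma)}\,|\gamma'|,
$$
where $\gamma$ runs over Lipschitz curves from $a$ to $b$. Let $P$ denote perimeter. Define
$$
\mathcal E_\infty(u)=\sigma P(\{u=a\};\Omega)=\sigma P(\{u=b\};\Omega)\qquad\text{for }u\in BV(\Omega;\{a,b\}),
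$$
and $\mathcal E_\infty=+\infty$ otherwise.

The upper bound requires a mild property of the domain:

**(D)** For every $E\subset\Omega$ with $P(E;\Omega)<\infty$ there are $f_k\in H^1(\Omega)$ such that $f_k\to\mathbf 1_E$ in $L^1(\Omega)$ and $\limsup_k\int_\Omega|\nabla f_k|\le P(E;\Omega)$.

On every bounded open set, such functions exist in $W^{1,1}(\Omega)$ [AFP, Theorem 3.9]. Thus (D) holds whenever $H^1(\Omega)$ is dense in $W^{1,1}(\Omega)$. This covers all Lipschitz domains and, more generally, all domains with the segment property, since there the restrictions of $C_c^\infty(\mathbb R^N)$ functions are dense [AF, Theorem 3.22].

**Theorem.** *Let $\Omega$ be bounded and open, and assume (W1)–(W4).*

*(i) If $\sup_n\mathcal E_n(u_n)<\infty$, then a subsequence of $(u_n)$ converges in $L^1$ to some $u\in BV(\Omega;\{a,b\})$.*

*(ii) If $u_n\to u$ in $L^1$, then $\liminf_n\mathcal E_n(u_n)\ge\mathcal E_\infty(u)$.*

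*(iii) If (D) holds, then for every $u\in L^1(\Omega;\mathbb R^M)$ there are $u_n\to u$ in $L^1$ with $\limsup_n\mathcal E_n(u_n)\le\mathcal E_\infty(u)$.*

*In particular, under (D), $\mathcal E_n$ Γ-converges to $\mathcal E_\infty$ in $L^1$.*

These are Theorems 1.6 and 1.7 of [CFG]. They are stated there for every bounded open set, although the proof uses regularity of the boundary. Section 5 shows that (iii) is false on some bounded open sets, and that it holds for all admissible $W$ if and only if (D) holds. So we prove the statement of [CFG] on every domain on which it is true. The mass-constrained variant [CFG, Corollary 1.9] is a separate statement and is not treated here.

### Previous proofs

For potentials independent of $y$, the result is due to Modica and Mortola [MM, M]; for vector-valued $u$ see Fonseca and Tartar [FT] and Baldo [Ba]. Hagerty [H], following an idea of Braides and Zeppieri [BZ], treated oscillating potentials when $\delta\ll\varepsilon^{3/2}$.

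Cristoferi, Fonseca and Ganedi [CFG] reached the full range $\delta\ll\varepsilon$. Their lower bound uses truncation, unfolding, slicing, a constrained cell problem, and compactness of geodesics for degenerate metrics. Morfe and Wagner [MW] use elliptic regularity to treat scalar $u$ and product potentials. They also allow oscillating gradient terms and random media.

The simplest previous proof known to me is that of Cristoferi and Pignatelli [CP], which also handles several microscales; see the outline in [CP, §2.1]. For the lower bound they reduce to bounded sequences, unfold, and discard a set of measure $o(\varepsilon)$. They then bound the unfolded potential from below by $(V-t)^+$, apply the Modica–Mortola argument, and prove that the surface tensions converge as $t\to0$. They assume a Lipschitz boundary and, for compactness, a $y$-independent double-well lower bound on $W$.

For the upper bound, both [CFG] and [CP] approximate the interface by regular ones and insert a profile in a tubular neighbourhood. They then estimate the error made in replacing $W$ by $V$.

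### What is new

- **Lower bound and compactness.** The whole homogenization step is inequality (2) below, which takes two lines and holds for every $H^1$ function. It needs no truncation of $u$, decomposition into cells, unfolding or exceptional set. We work only with the metric of $V$ itself, so there are no approximate surface tensions whose convergence must be proved. The same inequality gives compactness with no extra hypothesis.
- **Upper bound.** One change of variables, identity (5), gives the interfacial energy and homogenizes the potential at the same time. It needs no smooth sets, signed distance, coarea formula or moduli of continuity.
- **Domains.** The proof gives (i) and (ii) on all bounded open sets, and (iii) under the sharp condition (D).

Several ingredients are borrowed. Composition with a geodesic distance and the reparametrized profile come from [M, FT, Ba]. Paying for oscillations at scale $\delta$ with the gradient term goes back to [BZ, H]. Approximation of $V$ from below, together with Dini's theorem, appears in [CFG]; we do this with the classical Moreau–Yosida envelope. Ignoring neighbourhoods of the wells plays the role of $(V-t)^+$ in [CP]. Averaging over levels is modelled on the usual choice of a good level set through the coarea formula.

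## 2. Preliminaries

Besides basic measure theory, we use Dini's theorem, Rellich's theorem on balls, the $L^1$ lower semicontinuity of total variation, and three textbook facts. The notation $A\Subset\Omega$ means that $A$ is open and $\overline A\subset\Omega$.

**(F1)** If $v\in H^1(\Omega;\mathbb R^M)$, $A\Subset\Omega$ and $|h|<\operatorname{dist}(A,\partial\Omega)$, then $\int_A|v(x+h)-v(x)|^2dx\le|h|^2\int_\Omega|\nabla v|^2$ [Br, Proposition 9.3].

**(F2)** If $\Phi$ is a Lipschitz map between Euclidean spaces and $v\in H^1$, then $\Phi(v)\in H^1$ and
$$
|\nabla(\Phi(v))|\le(\operatorname{lip}\Phi)(v)\,|\nabla v|\ \text{ a.e.},
\qquad
\operatorname{lip}\Phi(z):=\limsup_{z'\to z}\frac{|\Phi(z')-\Phi(z)|}{|z'-z|}.
$$
This follows by differentiating along almost every line parallel to a coordinate axis.

**(F3)** (Riemann–Lebesgue) If $w\in L^\infty(\mathbb R^N)$ is $Q$-periodic and $g\in L^1(\Omega)$, then $\int_\Omega g(x)w(x/\delta)\,dx\to\int_\Omega g\int_Qw$ as $\delta\to0$.

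After changing $W$ on a null set of $y$, we may assume that (W1)–(W4) hold for every $y$. By dominated convergence, $V$ is continuous. It vanishes exactly at $a$ and $b$, and $V(z)\ge1$ for $|z|\ge R$. In particular $|a|,|b|<R$.

In [CFG], the infimum defining $\sigma$ also admits continuous curves that are only locally Lipschitz away from the wells. This gives the same number. Given such a curve, let $t_0$ be its last time at $a$ and $t_1$ its first later time at $b$. Keep the part on $[t_0+h,t_1-h]$ and join its ends to $a$ and $b$ by segments. The new curve is Lipschitz, and the cost of the segments tends to zero as $h\downarrow0$.

## 3. Compactness and the lower bound

### Averaging over translations

**Lemma.** *Let $K\subset\mathbb R^M\setminus\{a,b\}$ be compact, let $A\Subset\Omega$, and let $0<\theta<1$. There is $n_0$ such that, for all $n\ge n_0$ and all $u\in H^1(\Omega;\mathbb R^M)$,*
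$$
\theta\int_{A\cap\{u\in K\}}\Big[\frac{V(u)}{\varepsilon_n}+\varepsilon_n|\nabla u|^2\Big]dx\le\mathcal E_n(u).\tag{1}
$$

*Proof.* For $\lambda>0$ let
$$
W_\lambda(y,z)=\inf_{z'\in\mathbb R^M}\big\{W(y,z')+\lambda|z-z'|^2\big\},
\qquad
V_\lambda(z)=\int_QW_\lambda(y,z)\,dy.
$$
The infimum may be taken over rational $z'$, so $W_\lambda$ is measurable and periodic in $y$. It is continuous in $z$, because $\sqrt{W_\lambda(y,\cdot)}$ is an infimum of $\sqrt\lambda$-Lipschitz functions. For every $r>0$,
$$
\min\Big\{\lambda r^2,\ \inf_{|z'-z|\le r}W(y,z')\Big\}\le W_\lambda(y,z)\le W(y,z),
$$
so $W_\lambda\uparrow W$ as $\lambda\to\infty$. By (W4) and dominated convergence, the functions $V_\lambda\geq 0$ are continuous and increase to $V$. Since $\min_KV>0$, Dini's theorem lets us fix $\lambda$ with $V_\lambda\ge\theta V$ on $K$.

Write $\delta=\delta_n$, and take $n$ so large that $\sqrt N\delta<\operatorname{dist}(A,\partial\Omega)$. For $x\in A$, periodicity and the choice $z'=u(x+\delta y)$ give
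$$
\begin{aligned}
V_\lambda(u(x))&=\int_QW_\lambda\Big(\frac{x+\delta y}\delta,u(x)\Big)dy\\
&\le\int_Q\Big[W\Big(\frac{x+\delta y}\delta,u(x+\delta y)\Big)+\lambda|u(x+\delta y)-u(x)|^2\Big]dy.
\end{aligned}
$$
Integrate over $x\in A$, exchange the integrals, and use (F1):
$$
\int_AV_\lambda(u)\,dx\le\int_\Omega W\Big(\frac x\delta,u\Big)dx+\lambda N\delta^2\int_\Omega|\nabla u|^2dx.\tag{2}
$$
Divide by $\varepsilon_n$ and add $\theta\varepsilon_n\int_\Omega|\nabla u|^2$ to both sides. This gives (1) as soon as $\lambda N\delta_n^2\le(1-\theta)\varepsilon_n^2$, which holds for large $n$. ∎

This is the only place where $\delta_n/\varepsilon_n\to0$ is used.

### Proof of (i) and (ii)

**Step 1: a scalar phase indicator.** Let $d(z)$ be the infimum of $\int2\sqrt{V(\gamma)}|\gamma'|$ over Lipschitz curves from $a$ to $z$. Then $d(a)=0$ and $d(b)=\sigma$. Appending a segment to a curve shows that
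$$
|d(z)-d(z')|\le2|z-z'|\max_{[z,z']}\sqrt V.
$$
Thus $d$ is locally Lipschitz and $\operatorname{lip}d\le2\sqrt V$. Also $d(z)\ge2(|z|-R)$, because $V\ge1$ outside the ball of radius $R$. Finally $\sigma>0$, because every curve from $a$ to $b$ crosses the shell $\{\frac13|b-a|\le|z-a|\le\frac23|b-a|\}$, on which $V$ has a positive minimum.

For $0<\eta<\sigma/2$ put
$$
\psi=\min\Big\{1,\frac{(d-\eta)^+}{\sigma-2\eta}\Big\},
\qquad
K=\{\eta\le d\le\sigma-\eta\}.
$$
The set $K$ is compact and contains neither well. The function $\psi$ is Lipschitz, is locally constant outside $K$, and satisfies $\psi(a)=0$ and $\psi(b)=1$. By (F2), for $u\in H^1(\Omega;\mathbb R^M)$,
$$
(\sigma-2\eta)|\nabla(\psi(u))|
\le2\sqrt{V(u)}\,|\nabla u|\,\mathbf 1_{\{u\in K\}}
\le\Big[\frac{V(u)}{\varepsilon_n}+\varepsilon_n|\nabla u|^2\Big]\mathbf 1_{\{u\in K\}}.
$$
For $A\Subset\Omega$ and $0<\theta<1$, the Lemma therefore gives
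$$
\theta(\sigma-2\eta)\int_A|\nabla(\psi(u))|\,dx\le\mathcal E_n(u)
\qquad\text{for }n\ge n_0(A,\theta,\eta).\tag{3}
$$

**Step 2: bounded energy forces $u_n$ to the wells.** Let $\rho(z)=\operatorname{dist}(z,\{a,b\})$, and suppose that $\sup_n\mathcal E_n(u_n)<\infty$. We claim that
$$
\int_\Omega\rho(u_n)\,dx\to0.\tag{4}
$$
Fix $r>0$ and $A\Subset\Omega$, and let $K_r=\{z:|z|\le R,\ \rho(z)\ge r\}$. By (W3),
$$
\rho(z)\le r+2R\,\mathbf 1_{K_r}(z)+2R\,W(y,z)\qquad\text{for all }y,z.
$$
We have $\int_\Omega W(x/\delta_n,u_n)\,dx=O(\varepsilon_n)$. The Lemma, applied to $K_r$, gives $|A\cap\{u_n\in K_r\}|=O(\varepsilon_n)$. Hence
$$
\limsup_n\int_\Omega\rho(u_n)\,dx\le r|\Omega|+2R\,|\Omega\setminus A|.
$$
The right side is arbitrarily small, which proves (4).

**Step 3: proof of (ii).** We may assume that the lower limit is finite and, passing to a subsequence, that it is a limit and the energies are bounded. By (4), $u\in\{a,b\}$ a.e. Therefore $\psi(u_n)\to\mathbf 1_{\{u=b\}}$ in $L^1$. By (3) and lower semicontinuity of total variation,
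$$
\theta(\sigma-2\eta)\,P(\{u=b\};A)\le\lim_n\mathcal E_n(u_n).
$$
Let $A\uparrow\Omega$, $\theta\uparrow1$ and $\eta\downarrow0$. This shows that $u\in BV(\Omega;\{a,b\})$ and proves (ii).

**Step 4: proof of (i).** Fix $\eta=\sigma/4$. The functions $\psi(u_n)$ take values in $[0,1]$, and by (3) they are bounded in $W^{1,1}(A)$ for every $A\Subset\Omega$. By Rellich's theorem on countably many balls covering $\Omega$, a subsequence converges a.e., and hence in $L^1(\Omega)$.

The map $z\mapsto z-a-\psi(z)(b-a)$ is Lipschitz and vanishes at both wells, so its norm is at most a constant times $\rho$. By (4),
$$
u_n-a-\psi(u_n)(b-a)\to0\quad\text{in }L^1.
$$
Thus $u_n$ converges in $L^1$ along the same subsequence. By Step 3, the limit belongs to $BV(\Omega;\{a,b\})$. ∎

## 4. The upper bound

To prove (iii) we may assume that $u\in BV(\Omega;\{a,b\})$. Put $E=\{u=b\}$ and $p=P(E;\Omega)$, and fix $0<\eta<\frac12$. We first choose three functions that do not depend on $n$.

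**A profile $q$.** Choose a unit-speed Lipschitz curve $\gamma:[0,L]\to\mathbb R^M$ from $a$ to $b$, and then $\mu>0$, such that $\int_0^L2\sqrt{V(\gamma)+\mu}<\sigma+\eta$. Let
$$
\tau(r)=\int_0^r(V(\gamma)+\mu)^{-1/2},\qquad T=\tau(L).
$$
Set $q=\gamma\circ\tau^{-1}$ on $[0,T]$, $q=a$ on $(-\infty,0]$, and $q=b$ on $[T,\infty)$. Then $q$ is Lipschitz and $|q'|^2=V(q)+\mu$ a.e. on $[0,T]$. Hence
$$
\int_0^TV(q)\le\int_0^T|q'|^2=\int_0^L\sqrt{V(\gamma)+\mu}<\frac{\sigma+\eta}2.
$$

**An approximation $f$ of $\mathbf 1_E$.** By (D), choose $f\in H^1(\Omega)$ such that $\int_\Omega|\nabla f|<p+\eta$ and the set $B=\{|f-\mathbf 1_E|\ge\eta/2\}$ satisfies $2\|q\|_\infty|B|\le\eta$.

**A smooth substitute $g$ for $|\nabla f|$.** Take $0\le g_j\in C_c^\infty(\Omega)$ converging to $|\nabla f|$ in $L^1$ and a.e. For $\kappa>0$, dominated convergence gives
$$
\lim_j\int_\Omega\Big(\kappa+g_j+\frac{|\nabla f|^2}{\kappa+g_j}\Big)\le\kappa|\Omega|+2\int_\Omega|\nabla f|.
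$$
So, for small $\kappa$ and large $j$, the function $g=\kappa+g_j$ satisfies
$$
\int_\Omega\Big(g+\frac{|\nabla f|^2}g\Big)<2(p+\eta).
$$
The functions $g$, $1/g$ and $\nabla g$ are bounded.

### Averaging over levels

For $t\in\mathbb R$ define
$$
s_{n,t}=\frac{f-t}{\varepsilon_ng}\in H^1(\Omega),\qquad u_{n,t}=q(s_{n,t}).
$$
Since $\nabla s_{n,t}=(\nabla f-\varepsilon_ns_{n,t}\nabla g)/(\varepsilon_ng)$, (F2) gives $\mathcal E_n(u_{n,t})\le e_n(t)$, where
$$
e_n(t)=\frac1{\varepsilon_n}\int_\Omega\Big[W\Big(\frac x{\delta_n},q(s_{n,t})\Big)+\big(\operatorname{lip}q(s_{n,t})\big)^2\,\frac{|\nabla f-\varepsilon_ns_{n,t}\nabla g|^2}{g^2}\Big]dx.
$$

Integrate over $t\in\mathbb R$ and exchange the integrals by Tonelli's theorem. For fixed $x$, substitute $s=s_{n,t}(x)$, so that $|dt|=\varepsilon_ng(x)\,ds$. The integrand vanishes for $s\notin[0,T]$, and $\operatorname{lip}q=|q'|$ for a.e. $s$. With $w(y)=\int_0^TW(y,q(s))\,ds$, we obtain
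$$
\int_{\mathbb R}e_n(t)\,dt=\int_\Omega g(x)\,w\Big(\frac x{\delta_n}\Big)dx+\int_\Omega\int_0^T|q'(s)|^2\,\frac{|\nabla f-\varepsilon_ns\nabla g|^2}g\,ds\,dx.\tag{5}
$$
The function $w$ is periodic, is bounded by (W4), and has mean $\int_0^TV(q)$. Apply (F3) to the first term and dominated convergence to the second:
$$
\lim_n\int_{\mathbb R}e_n(t)\,dt=\int_0^TV(q)\int_\Omega g+\int_0^T|q'|^2\int_\Omega\frac{|\nabla f|^2}g\le(\sigma+\eta)(p+\eta).
$$

Choose $t_n\in(\eta,1-\eta)$ at which $e_n$ is at most its mean over this interval, and put $u_n=u_{n,t_n}$. Since $e_n\ge0$,
$$
\limsup_n\mathcal E_n(u_n)\le\frac{(\sigma+\eta)(p+\eta)}{1-2\eta}.
$$

On $E\setminus B$ we have $f-t_n>\eta/2$. On $\Omega\setminus(E\cup B)$ we have $f-t_n<0$. Thus $u_n=u$ outside $B$ as soon as $\varepsilon_nT\|g\|_\infty\le\eta/2$, and so
$$
\limsup_n\|u_n-u\|_{L^1}\le2\|q\|_\infty|B|\le\eta.
$$
Letting $\eta\downarrow0$ and taking a diagonal sequence proves (iii). The proof of the Theorem is complete. ∎

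## 5. The condition on the domain is sharp

This section is not needed for the proof above. It shows that assuming (D) loses nothing.

**Proposition.**

*(a) If the conclusion of (iii) holds on $\Omega$ for one admissible potential independent of $y$, such as $W(y,z)=\operatorname{dist}(z,\{a,b\})$, then $\Omega$ satisfies (D).*

*(b) There is a bounded connected open set $\Omega\subset\mathbb R^2$ on which the conclusion of (iii) fails for every $W$ satisfying (W1)–(W4).*

*Proof.* (a) Let $P(E;\Omega)<\infty$, and let $(u_n)$ be a sequence as in (iii) for $u=a+\mathbf 1_E(b-a)$. For large $n$, the functions $f_n=\min\{1,d(u_n)/\sigma\}$ lie in $H^1(\Omega)$, and they converge to $\mathbf 1_E$ in $L^1$. Since $W=V$, (F2) gives
$$
\sigma\int_\Omega|\nabla f_n|\le\int_\Omega2\sqrt{V(u_n)}\,|\nabla u_n|\le\mathcal E_n(u_n).
$$
Taking the upper limit proves (D).

(b) We use a slit of positive length that is removable for $H^1$. Such sets go back to Ahlfors and Beurling [AB]; see also [K]. Let $I=(0,1)$ and $U=I\times(-1,1)$, and set
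$$
G=\bigcup_{k\ge2}\ \bigcup_{j=0}^{2^k-1}\big(j2^{-k},\,j2^{-k}+4^{-k}\big),
\qquad
\Omega=U\setminus\big((I\setminus G)\times\{0\}\big).
$$
Then $\Omega$ is open and connected, $|U\setminus\Omega|=0$, and $|G|\le\sum_{k\ge2}2^{-k}=\frac12$.

For $s\in I$ and $k\ge2$, the set $G\cap[s-2^{-k},s+2^{-k}]$ contains an interval of length $4^{-k}$. The integral of $t\mapsto|s-t|^{-2}$ over this set is therefore at least $1$. The measures of these sets tend to zero, so
$$
\int_G\frac{dt}{|s-t|^2}=\infty\qquad\text{for every }s\in I.
$$

Let $v\in H^1(\Omega)$, and let $J$ be the difference of its traces on $I\times\{0\}$ from above and from below. Then $J=0$ a.e. on $G$. By the trace theorem on the upper and lower squares, $J\in H^{1/2}(I)$. Hence
$$
\int_I|J(s)|^2\int_G\frac{dt}{|s-t|^2}\,ds\le\int_I\int_I\frac{|J(s)-J(t)|^2}{|s-t|^2}\,dt\,ds<\infty.
$$
This forces $J=0$ a.e., so $v\in H^1(U)$. Consequently the functionals $\mathcal E_n$ on $\Omega$ and on $U$ coincide.

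Let $u=b$ for $x_2>0$ and $u=a$ for $x_2<0$. By part (ii) of the Theorem on $U$, every sequence $u_n\to u$ satisfies $\liminf_n\mathcal E_n(u_n)\ge\sigma$. On $\Omega$, however, $\mathcal E_\infty(u)=\sigma|G|\le\sigma/2$. ∎
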